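# Radiative corrections to the $D_s^{(*)}D^{(*)}K^*$ vertices beyond leading twist

Claude

*Autonomous unpublished manuscript*

## Abstract

The $O(\alpha_s)$ corrections to the sum rules for the $D_sDK^*$, $D_s^*D^*K^*$, $D_sD^*K^*$, $D_{s0}^*D_0^*K^*$, $D_{s1}D_1K^*$ and $D_{s0}^*D_1K^*$ vertices are studied. In the heavy-quark limit, the two-loop three-point function is obtained in closed form. It gives the perturbative part of the strong form factors at any $Q^2$. It also gives on-shell sum rules that need no extrapolation, with the asymptotic contributions corrected to all orders in the $K^*$ mass. For the two spin-zero vertices, the twist-three correction is calculated at finite charm mass as well.

## I. INTRODUCTION

Couplings of charmed mesons to light vector mesons enter the description of final-state rescattering and of hadronic molecules. They cannot be measured in decays, so they have to be calculated. Three-point sum rules (3PSR) have been applied to many such vertices [1–3], and Khosravi and Janbazi [1] treated the six considered here. Their perturbative part is the bare loop, and their couplings come from an exponential fit in $Q^2$.

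Light-cone sum rules (LCSR) [4] avoid the fit [5, 6]. Their $O(\alpha_s)$ corrections are now known for $D^*DV$ [7, 8], $DDV$ [9] and $D^*D^*V$ [10], but only at twist two. The higher twists are kept at tree level, although they are not suppressed in the heavy-quark limit. For the pion, the twist-three correction is known [11], as is the static correction at zero momentum transfer [12]. The $\rho$ couplings have also been extracted from dispersion relations [13].

As in Ref. [1], and up to phases, the couplings are defined by

$$
\begin{aligned}
\langle D D_s|K^*\rangle&=g_{D_sDK^*}\,(p+p')\cdot\varepsilon'',\\
\langle D^* D_s|K^*\rangle&=g_{D_sD^*K^*}\,\epsilon^{\alpha\beta\mu\nu}p'_\alpha q_\beta\varepsilon_\mu\varepsilon''_\nu,\\
\langle D^* D_s^*|K^*\rangle&=g_{D_s^*D^*K^*}\,(\varepsilon\cdot\varepsilon')\,(p+p')\cdot\varepsilon''+\dots,
\end{aligned}\tag{1}
$$

where $q=p-p'$. The positive-parity couplings are defined in the same way.

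In this work we obtain three results that, to our knowledge, are new:

- The $O(\alpha_s)$ perturbative part of the 3PSR for all six vertices at $m_c\to\infty$, Eqs. (10) and (17).
- In the same limit, the $O(\alpha_s)$ on-shell sum rules to all orders in $m_{K^*}$, Eqs. (12), (13) and (18).
- The $O(\alpha_s)$ twist-three term at finite $m_c$ for $D_sDK^*$ and $D_{s0}^*D_0^*K^*$, Eqs. (14)–(16).

The on-shell corrections are those to the asymptotic terms, which are fixed by the two $K^*$ decay constants. Shape parameters and $m_s$ are kept at tree level. We assume quark–hadron duality and a narrow $K^*$.

Two ideas are borrowed. One is the radial quantization of Wilson lines [14]. The other is that conformal three-point functions fix the contributions of total derivatives to an operator product [15]. The leading meson-mass corrections at tree level are due to Ball and Braun [16].

Section II treats the $D_sDK^*$ vertex, Section III the other five, and Section IV the numerical analysis. Details and checks are given in two appendices.

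## II. THE STRONG FORM FACTOR OF THE $D_sDK^*$ VERTEX

We write $a=C_F\alpha_s/4\pi$ and $m=m_{K^*}$. The vector and tensor decay constants of the $K^*$ are $f_\parallel$ and $f_\perp$. Currents are renormalized in the $\overline{\rm MS}$ scheme.

### A. The correlation function

For $m_c\to\infty$ the charm propagator becomes a Wilson line of length $T=2\tau$ along the Euclidean time direction $v$. The three-point function reduces to

$$
G_O(y)=\langle0|W\,O(y)|0\rangle,\qquad W=P\,s(\tau v)\,[\tau v,-\tau v]\,u^\dagger(-\tau v)\,P. \tag{2}
$$

Here $P=(1+\gamma^0)/2$ and colour is contracted, so $W$ is a $2\times2$ matrix in the light-quark spin. The operator $O=s^\dagger Mu$ is a component of $J_\mu=\bar s\gamma_\mu u$ or of $J_{\mu\nu}=\bar s\sigma_{\mu\nu}u$. Its dimension is $3+\nu$, with $\nu=0$ for the vector current and $\nu=2a$ for the tensor current.

Put $y=(y_4,\vec r)$ and $t_{1,2}=\tau\pm y_4$, and define

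$$
Ne^{i\chi}=r^2-t_1t_2+iTr,\qquad Ne^{i\psi}=r^2+t_1t_2+i(t_2-t_1)r. \tag{3}
$$

Thus $\chi$ is the angle subtended by the Wilson line at $y$. The calculation of $G_O$ takes four steps.

**Conformal map.** The running of the coupling starts at $O(\alpha_s^2)$, so for massless light quarks $G_O$ is conformally covariant at our order. We send the ends of the line to $0$ and $\infty$ and pass to $\mathbb R\times S^3$. The static source then sits at the north pole, and $y$ has polar angle $\theta=\pi-\chi$. The Weyl factor is $T/N$, and the frame $(\hat t,\hat\theta)$ is $(v,\hat r)$ rotated by $\psi$.

The heavy-light current creates the lowest state of a light quark bound to the source. Hence $G_O$ is proportional to $N^{-3-\nu}$ times the expectation value of $O$ in that state.

**Interaction with the source.** In Coulomb gauge the source does not emit transverse gluons. At $O(a)$ it acts only through the Coulomb potential of the unit sphere, $V=4a\chi\cot\chi$ up to a constant. First-order perturbation theory, including pair terms, is the same as for the one-particle Dirac equation in this potential.

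For the spinor $\sqrt\rho\,(\cos\frac\Theta2,\ i\sigma_r\sin\frac\Theta2)$, with $\sigma_r=\vec\sigma\cdot\hat r$, the radial equations are

$$
\frac{d\Theta}{d\theta}=2(E-V)-\frac{2\sin\Theta}{\sin\theta},\qquad
\frac{d\ln\rho}{d\theta}=\frac{2(\cos\Theta-\cos\theta)}{\sin\theta}. \tag{4}
$$

Substitution shows that the regular solution through $O(a)$ is

$$
E=\tfrac32-2a,\qquad \Theta=\theta+4a\chi,\qquad \rho\propto1+4a\chi^2. \tag{5}
$$

**Self-interaction of the light quark.** The remaining corrections do not depend on the position of the source, so they respect $SO(4)$. The two chiralities of the lowest state form the representations $(\frac12,0)$ and $(0,\frac12)$. Between these states:

- the charge density can contain only the scalar harmonic $(0,0)$;
- the spatial current can contain only the vector harmonic $(1,0)$ or $(0,1)$;
- the self-dual tensor current can contain only the vector harmonic $(\frac12,\frac12)$.

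Each of these harmonics occurs once on $S^3$. The corrections therefore multiply the three operators by three constants.

**Normalization.** The constants are fixed at $y\to\infty$, where $\chi\to0$ and the bilinear with Dirac matrix $\Gamma$ becomes $C_\Gamma\,\bar u\Gamma s$. For the spatial current one uses a state of definite chirality, whose current does not vanish at $\chi=0$. With $L=2\ln(\mu Te^{\gamma_E}/2)$,

$$
C_\parallel=1+a(3L+7),\quad C_\perp=1+a(3L+5),\quad C_\sigma=1+a(4L+4). \tag{6}
$$

The first two refer to $\gamma_\mu$ along and across the line and are taken from Ref. [17]. To get the third, note that in Feynman gauge only gluon exchange between the light quarks depends on $\Gamma$. In $4-2\epsilon$ dimensions it equals

$$
-a\,\gamma_\alpha\gamma_\mu\Gamma\gamma_\nu\gamma_\alpha\left[\tfrac14(1/\epsilon+L)\delta_{\mu\nu}+\tfrac12v_\mu v_\nu\right].
$$

After subtraction this gives $a(3-L)$, $a(1-L)$ and $0$ in the three cases, which fixes $C_\sigma$.

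Collecting the four steps, the two-loop correlation function is

$$
\boxed{G_O(y)=\frac{3Z_O}{4\pi^4}\,\frac{1+4a\chi^2}{N^{3+\nu}}\;\hat O,} \tag{7}
$$

where, in the rotated frame,

$$
\hat O=\begin{cases}
C_\parallel,&M=1,\\
C_\perp\sin\Theta\;\vec\sigma\times\hat r,&M=\vec\alpha,\\
C_\sigma\sin\Theta\;\hat r,&M=-i\gamma^0\vec\alpha,\\
C_\sigma\,[\vec\sigma-(1-\cos\Theta)\,\hat r\,\sigma_r],&M=\gamma^0\vec\Sigma.
\end{cases}
$$

The factor $Z_O$ is defined by $\langle O(y)O^\dagger(0)\rangle=Z_O(y^2)^{-\nu}\langle O(y)O^\dagger(0)\rangle_{\rm free}$. For the vector current, $Z_O=1+3a$.

### B. Off-shell $K^*$

For $t_{1,2}>0$, $G_O$ is an integral of its double spectral density with the weight $e^{i\vec q\cdot\vec r-\omega t_1-\omega't_2}$. Set $t_{1,2}=\tau\pm iz$ and $\vec r=(\vec b,z)$, and integrate over $z$. This imposes $q_3=\omega-\omega'$, so that $Q^2=-q^2=\vec q_\perp^{\,2}$.

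The Fourier transform in $\vec b$ is then the double Borel transform at fixed $Q^2$, with equal Borel parameters. The component $J_\ell=J^0-J^3$ is free of the structure $q_\mu$.

The integrals over $z$ are done in Appendix–A. They give four profile functions, labelled by the coupling (charge $E$ or magnetic $M$) and by the leading twist:

$$
F_i(b)=\frac{C_i}{(\tau^2+b^2)^{2+\nu}}\Big[1+\nu\big(\tfrac12-\ln2\big)+4aH(\xi)+a\Delta_i\Big],\qquad \xi=\frac{\tau^2-b^2}{\tau^2+b^2}. \tag{8}
$$

The entries $C_i$ and $\Delta_i$ are listed in Table I, and

$$
\begin{aligned}
H(\xi)&=\frac{\pi^2}4+2\,{\rm Li}_2(\xi)+\frac{1-\xi^2}{\xi^2}\ln(1-\xi)+\frac1\xi+\frac12,\\
\tilde H(\xi)&=\frac2{(1+\xi)^2}\Big[2\,{\rm Li}_2(\xi)+\frac{\pi^2}6+\frac{(1-\xi^2)(1+2\xi)}{\xi^2}\ln(1-\xi)\Big]+\frac2\xi .
\end{aligned}\tag{9}
$$

Let $\Pi=\hat f_u\hat f_s\,e^{-(\bar\Lambda_u+\bar\Lambda_s)\tau}$, where $\hat f_q$ are the static decay constants and $\bar\Lambda_q$ the binding energies. Using $F_{E2}$, the 3PSR for $g_E=g_{D_sDK^*}$ is

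$$
\frac{\Pi\,f_\parallel m\,g_E(Q^2)}{m^2+Q^2}+\dots=\frac6{\pi^2T^3}\int_{-1}^1\frac{d\xi}2\,J_0(Qb)\,\big[1+a(3L+10+4H)\big]+\dots \tag{10}
$$

The dots denote higher states on the left and power corrections on the right.

At $Q=0$ the Ward identity requires the right side to equal the two-point function. Since $\int H\,d\xi/2=\pi^2/3-1/2$, the integral is $1+a(3L+8+4\pi^2/3)$. This is exactly the known two-loop result [18], which was not used above.

At large $Q$ the bare loop, $Q\tau K_1(Q\tau)$, falls exponentially. The term $4(1-\xi)\ln(1-\xi)$ in $H$ instead gives the integral a power tail $512a/(Q\tau)^4$.

### C. On-shell $K^*$

Expand $W$ in conformal primaries and their total derivatives. Different conformal families have vanishing two-point functions with each other. Equation (7) therefore determines the coefficients of all derivatives of $J_\mu$ and $J_{\mu\nu}$. Their $K^*$ matrix elements involve only $f_\parallel$, $f_\perp$ and $m$.

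In momentum space, the part of $G_O$ that is nonanalytic at $q^2=0$ equals the sum of these coefficients times $\langle OO^\dagger\rangle(q)$. The Borel transformation is taken at fixed $q^2$ and preserves this product. So we divide by $\langle OO^\dagger\rangle$ and set $q^2=m^2$ in the resulting power series. For the tensor current we use $\partial^\nu J_{\mu\nu}$, which selects $J^P=1^-$.

Write $F_i=\sum_kF^{(k)}_i\tau^{2k}(b^2)^{-2-\nu-k}$ at large $b$. The two-dimensional transform of each term follows from

$$
(b^2)^{-p}\ \to\ \pi\,4^{1-p}\,\frac{\Gamma(1-p)}{\Gamma(p)}\,(Q^2)^{p-1}.
$$

The tensor two-point function is $Z_O(y^2)^{-3-\nu}$ times a four-dimensional harmonic of degree two. Its transform is proportional to

$$
Z_O\,4^{-\nu}\,\frac{\Gamma(-\nu)}{\Gamma(4+\nu)}\,(Q^2)^{1+\nu}.
$$

The vector case is the limit $\nu\to0$. The factor $Z_O$ cancels in the ratio. Normalized to one at $a=m=0$, the ratio is

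$$
R_i=\frac{\Gamma(4+\nu)\Gamma(1+\nu)}6\sum_{k\ge0}\frac{F_i^{(k)}}{\Gamma(2+\nu+k)^2}\Big(\frac{mT}4\Big)^{2k}. \tag{11}
$$

Inserting Eq. (8) and expanding in $a$ gives

$$
\boxed{R_i=\sum_{k\ge0}\frac{(-m^2T^2/16)^k}{k!\,(k+1)!}\Big[1+a\big(n_iL+r_k^{\,i}\big)\Big].} \tag{12}
$$

Here $n_i=3$ for the vector current and $n_i=4$ for the tensor current. The $r_k^{\,i}$ are given for every $k$ in Table I. The series converges for all $mT$, because the expansion of $F_i$ converges for $b>\tau$.

The overall factors are those of the tree-level LCSR. In the notation of Ref. [19] it reads $\Pi g_E=f_\parallel m\,\phi_2^\parallel(\frac12)/T+f_\perp m^2\psi_3^\parallel(\frac12)/2$. Both asymptotic amplitudes equal $3/2$ at the midpoint, so

$$
\Pi\,g_E=\frac{3f_\parallel m}{2T}\,(R_{E2}+\delta_{E2})+\eta\,\frac{3f_\perp m^2}4\,(R_{E3}+\delta_{E3}). \tag{13}
$$

For the present vertex $\eta=+1$. The constants $\delta_i$ collect the tree-level effects of $m_s$ and of the higher conformal families, and are given in Section IV.

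### D. Finite charm mass

Through twist three the static approximation can be removed. We use the currents $(m_c+m_q)\bar c\,i\gamma_5q$, Borel parameters $M_1^2=M_2^2=2M^2$, and the duality region $s+s'<2s_0$. Then

$$
g_{D_sDK^*}=\frac{3m_c(m_c+m_s)}{4f_Df_{D_s}m_D^2m_{D_s}^2}\,
e^{(2m_D^2+2m_{D_s}^2-m^2)/4M^2}\Big[f_\parallel m\,\Omega_2+f_\perp m^2m_c\,\Omega_3\Big]. \tag{14}
$$

With $\hat s_0=s_0-m^2/4$ and $\Phi_n=1+\delta_{En}+a\varphi_n(s/m_c^2)$,

$$
\begin{aligned}
\Omega_2&=\int_{m_c^2}^{\hat s_0}ds\,e^{-s/M^2}\Phi_2-\frac{m^2}8\Big(1+\frac{m_c^2}{M^2}\Big)e^{-m_c^2/M^2},\\
\Omega_3&=e^{-\hat s_0/M^2}\Phi_3(\hat s_0)+\int_{m_c^2}^{\hat s_0}\frac{ds}{M^2}\,e^{-s/M^2}\Phi_3-\frac{m^2m_c^2}{8M^4}\,e^{-m_c^2/M^2}.
\end{aligned}
$$

The last term in each line is the leading tree-level mass correction.

Take $m_c$ to be the pole mass. Appendix–B shows that, with $\Lambda=\ln[(2x-1)/(x-1)]$,

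$$
\boxed{\begin{aligned}
\varphi_2'(x)&=\frac{4\ln(2-1/x)-6}{x-1}-\frac{4(x-1)^2(x+3)}{x^4}\Lambda-\frac2{x^2}-\frac{12}{x^3},\\
\varphi_3'(x)&=\frac{4\ln(2-1/x)-8}{x-1}-\frac{4(x-1)(x-2)}{x^3}\Lambda-\frac2x-\frac8{x^2}.
\end{aligned}}\tag{15}
$$

The integration constants follow from Eq. (12), because $x\to1$ is the static limit. Put $\ell_c=\ln(\mu^2/m_c^2)$. Each current matches onto the static one with the factor $m_c[1-a(\frac32\ell_c+2)]$ [20]. Under the Laplace transform, $L$ corresponds to $\ell_c-2\ln(x-1)$. Hence, as $x\to1$,

$$
\begin{aligned}
\varphi_2&\to-6\ln(x-1)+1+\frac{\pi^2}3,\\
\varphi_3&\to-8\ln(x-1)+\ell_c-\frac13+\frac{\pi^2}3-10\ln2 .
\end{aligned}\tag{16}
$$

The twist-two correction was first calculated in Ref. [9]. We rederive it so that both terms are in one scheme. The function $\varphi_3$ is new.

## III. OTHER VERTICES AND STRONG FORM FACTORS

In the heavy-quark limit, each doublet couples to the $K^*$ field $V^\mu$ through $g_EV^0-g_M\,\vec\sigma\cdot(\nabla\times\vec V)$. Comparison with Eq. (1) gives

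$$
g_{D_sDK^*}=g_{D_s^*D^*K^*}=g_E,\qquad g_{D_sD^*K^*}=2g_M .
$$

The spin-dependent part of Eq. (7) determines $g_M$. Off shell we obtain

$$
\frac{\Pi f_\parallel m\,g_M(Q^2)}{m^2+Q^2}+\dots=\frac3{2\pi^2T^2}\int_{-1}^1\frac{d\xi}2J_0(Qb)\big[1+a(3L+8+4H-2\tilde H)\big]+\dots \tag{17}
$$

On shell, the tree-level rule $\Pi g_M=f_\perp\phi_2^\perp(\frac12)/T+f_\parallel m\,\psi_3^\perp(\frac12)/4$ becomes

$$
\Pi\,g_M=\eta\,\frac{3f_\perp}{2T}\,(R_{M2}+\delta_{M2})+\frac{3f_\parallel m}8\,(R_{M3}+\delta_{M3}). \tag{18}
$$

For the $(0^+,1^+)$ doublet, $P$ is replaced by $(1-\gamma^0)/2$. This reverses the sign of every chirality-odd term and leaves the others unchanged. The perturbative terms in Eqs. (10) and (17) are therefore the same, and Eqs. (13) and (18) hold with $\eta=-1$. They give

$$
g_{D_{s0}^*D_0^*K^*}=g_{D_{s1}D_1K^*}=g_E,\qquad g_{D_{s0}^*D_1K^*}=2|g_M|,
$$

where $D_1$ is the broad axial state.

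At finite mass, scalar currents follow from pseudoscalar ones by $m_c\to-m_c$. With the appropriate masses and decay constants, Eq. (14) then gives $g_{D_{s0}^*D_0^*K^*}$.

**Table I.** Ingredients of Eqs. (8) and (12). Here $e_k=2\ln2+2\sum_{j=1}^{k+1}1/j$, and $h_k$, $\tilde h_k$ are defined in Eq. (A3).

| $i$ | Current | $C_i$ | $\Delta_i$ | $r_k^{\,i}$ | $r_0$ | $r_1$ | $r_2$ |
|---|---|---|---|---|---|---|---|
| $E2$ | vector | $C_\parallel$ | $0$ | $7+4h_k$ | 8.29 | 1.20 | −4.44 |
| $E3$ | tensor | $C_\sigma$ | $-1-2\tilde H$ | $\frac{17}3+4h_k-2\tilde h_k-e_k$ | 0.03 | −7.34 | −13.19 |
| $M2$ | tensor | $C_\sigma$ | $1$ | $\frac{23}3+4h_k-e_k$ | 5.57 | −2.52 | −8.82 |
| $M3$ | vector | $C_\perp$ | $-2\tilde H$ | $5+4h_k-2\tilde h_k$ | 2.74 | −3.62 | −8.80 |

Of these coefficients, only $r_0^{E2}$ and $r_0^{M2}$ have counterparts in Refs. [7–10].

## IV. NUMERICAL ANALYSIS

We evaluate the on-shell sum rules. The numbers were obtained by hand, with Simpson's rule for the integrals in Eq. (14).

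The fixed inputs, in GeV, are $m=0.892$, $m_D=1.865$, $m_{D_s}=1.968$, $f_\parallel=0.204$ [21], $f_D=0.212$ and $f_{D_s}=0.250$ [22]. The scale-dependent inputs are given in Table II.

**Table II.** Inputs at two scales, in GeV where dimensionful. The shape parameters are from Ref. [19], and $f_\perp$ at 1 GeV is from Ref. [21].

| Set | $\mu$ | $a$ | $\bar m_c$ | $m_s$ | $f_\perp$ | $(-\langle\bar uu\rangle)^{1/3}$ | $a_2^\parallel$ | $a_2^\perp$ | $\zeta_3^\parallel$ | $\omega_3^\parallel$ | $\tilde\omega_3^\parallel$ | $\omega_3^\perp$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| I | 1 | 0.050 | 1.44 | 0.125 | 0.159 | 0.245 | 0.11 | 0.10 | 0.023 | 0.10 | −0.07 | 0.3 |
| II | 2 | 0.032 | 1.10 | 0.093 | 0.145 | 0.270 | 0.08 | 0.08 | 0.015 | 0.06 | −0.03 | 0.2 |

The distribution amplitudes of Ref. [19] give

$$
\begin{aligned}
\delta_{E2}&=-\tfrac32a_2^\parallel,\qquad \delta_{M2}=-\tfrac32a_2^\perp,\\
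\delta_{E3}&=-\tfrac14a_2^\perp-\tfrac5{12}\omega_3^\perp-(2\ln2-\tfrac12)\frac{m_sf_\parallel}{mf_\perp},\\
\delta_{M3}&=-\tfrac14a_2^\parallel-\tfrac53\zeta_3^\parallel-\tfrac58\omega_3^\parallel+\tfrac5{16}\tilde\omega_3^\parallel-(4\ln2-2)\frac{m_sf_\perp}{mf_\parallel}.
\end{aligned}
$$

We neglect intrinsic twist four and products of $m_s$ with shape parameters. We also neglect the $O(a)$ conversion of the shape parameters to the conformal basis. For $\phi_2^\parallel$ this conversion is equivalent to a shift of 0.04 in $a_2^\parallel$, whose error is 0.09.

In Eq. (14) we substitute $m_c=\bar m_c[1+a(4+3\ell_c)]$ in the leading asymptotic terms and re-expand. We take $M^2=4.5\ {\rm GeV}^2$ and $s_0=7.0\pm0.5\ {\rm GeV}^2$, as in Ref. [10].

In the static case, $\Pi$ is taken from the two-point sum rule [18], averaged over the two flavours:

$$
\begin{aligned}
\Pi={}&\frac3{\pi^2}\int_0^{\omega_0}d\omega\,e^{-\omega T}\Big\{\omega^2\Big[1+a\Big(17+\frac{4\pi^2}3-6\ln\frac{2\omega}\mu\Big)\Big]+\eta\frac{m_s\omega}2\Big\}\\
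&-\eta\langle\bar qq\rangle\Big(1+6a-\frac{m_0^2T^2}{16}\Big).
\end{aligned}
$$

Here $\langle\bar qq\rangle=0.9\langle\bar uu\rangle$. The mixed condensate is held at its set I value, with $m_0^2=0.8\ {\rm GeV}^2$. We use $T=2\ {\rm GeV}^{-1}$, with $\omega_0=1.0$ GeV for $\eta=+1$ and $1.5$ GeV for $\eta=-1$.

Removing the spectral density above $\omega_0$ in Eqs. (13) and (18) amounts to the following replacements, where $X=\omega_0T$ and $p\ge0$:

$$
\frac1T\to\frac{1-e^{-X}}T,\qquad
\frac LT\to\frac{L+2e^{-X}\ln(2\omega_0/\mu)+2\Gamma(0,X)}T,
$$

$$
T^pL\to T^p\big[L+2(-1)^pp!\,\Gamma(-p,X)\big].
$$

The results are shown in Table III.

**Table III.** Contributions to the couplings, shown as set I / set II. The magnetic couplings are in ${\rm GeV}^{-1}$. All static entries are divided by the same $O(\alpha_s)$-corrected $\Pi$.

| Coupling | Tree level | $O(\alpha_s)$, twist two | $O(\alpha_s)$, new | Total |
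|---|---|---|---|---|
| $g_{D_sDK^*}$, finite $m_c$ | 1.75 / 1.34 | 0.39 / 0.34 | −0.11 / 0.07 | 2.04 / 1.75 |
| $g_E$, $\eta=+1$ | 1.83 / 2.09 | 1.01 / 0.93 | 0.28 / 0.35 | 3.12 / 3.36 |
| $2g_M$, $\eta=+1$ | 3.15 / 3.48 | 1.63 / 1.50 | 0.54 / 0.56 | 5.31 / 5.54 |
| $g_E$, $\eta=-1$ | 0.46 / 0.65 | 0.94 / 1.03 | −0.32 / −0.47 | 1.09 / 1.21 |
| $2g_M$, $\eta=-1$ | −0.92 / −0.87 | −1.47 / −1.65 | 0.54 / 0.74 | −1.86 / −1.78 |

At finite mass, the new correction cancels the scale dependence of the twist-three term at $O(\alpha_s)$. At tree level this term is 0.40 in set I and 0.22 in set II. With $\varphi_3$ it is 0.29 in both. The error of the total comes mainly from $a_2^\parallel$ and from the remaining scale dependence at twist two. Lowering $M^2$ to $2\ {\rm GeV}^2$ changes set I by 0.1.

In the static limit, the new terms raise the negative-parity couplings by 10–12%. They reduce the magnitudes of the positive-parity ones by 22–29%.

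The static sum rules show no plateau in the range examined. For $\eta=+1$ in set I, varying $T$ from 1.5 to $2.5\ {\rm GeV}^{-1}$ moves $g_E$ from 2.6 to 3.7, and $2g_M$ from 4.5 to $6.2\ {\rm GeV}^{-1}$. A change of 0.1 GeV in $\omega_0$ gives 11%, and the errors of $a_2^{\parallel,\perp}$ give about 6%. These are added in quadrature in Table IV.

**Table IV.** Averages of the two sets, compared with earlier values. The 3PSR column averages the two set I results of Ref. [1]. The value from Ref. [10] follows from its Tables I and II.

| Vertex | This work | 3PSR [1] | LCSR |
|---|---|---|---|
| $D_sDK^*$ | $1.9\pm0.3$ (finite $m_c$); $3.2\pm0.7$ (static) | 3.4 | $1.61\pm0.32$ [6] |
| $D_s^*D^*K^*$ | $3.2\pm0.7$ (static) | 4.9 | 3.1 [10] |
| $D_sD^*K^*$ (${\rm GeV}^{-1}$) | $5.4\pm1.1$ (static) | 4.7 | |
| $D_{s0}^*D_0^*K^*$ | $\sim1.1$ (static) | 7.1 | |
| $D_{s1}D_1K^*$ | $\sim1.1$ (static) | 4.4 | |
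| $D_{s0}^*D_1K^*$ (${\rm GeV}^{-1}$) | $\sim1.8$ (static) | 8.4 | |

With $g_V=5.9$, the static values correspond to $\beta=\sqrt2g_E/g_V=0.78\pm0.17$ and $\lambda=g_M/(\sqrt2g_V)=0.33\pm0.07\ {\rm GeV}^{-1}$. Ref. [10] finds $0.73\pm0.14$ and $0.26\pm0.05\ {\rm GeV}^{-1}$.

The higher perturbative accuracy does not remove the duality uncertainty. The two values of $g_{D_sDK^*}$ differ through $1/m_c$ effects and through their Borel windows, since $2m_c/M^2\approx0.6\ {\rm GeV}^{-1}$ lies well below $T$. For positive parity, the two chiralities cancel strongly and the thresholds are poorly known, so those numbers are only indicative.

In summary, Eq. (7) gives the two-loop three-point function of the six vertices in the heavy-quark limit. It extends the radiative corrections to the asymptotic terms of the on-shell sum rules from twist two to every order in $m_{K^*}$. For the spin-zero vertices, Eqs. (15) and (16) give the twist-three correction with its full dependence on $m_c$.

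## Appendix–A

In this appendix we derive Eq. (8). Put $Y=\tau^2+b^2$ and $\tan\phi=Tz/Y$. On the integration line,

$$
N=\frac Y{\cos\phi},\qquad\cos\chi=-\xi\cos\phi,\qquad \frac{dz}{N^3}=\frac{\cos\phi\,d\phi}{TY^2}.
$$

Let $\hat e=(z\hat b-b\hat z)/r$ and $\hat n=\hat z\times\hat b$. In the frame $(\hat t,\hat\theta,\hat e,\hat n)$, the null vector $\ell=v-i\hat z$ and the vector $\hat b$ are

$$
\ell=\Big(\cos\phi,\ \frac{iz}r\cos\chi,\ \frac{ib}r,\ 0\Big),\qquad
\hat b=\Big(\frac br\sin\psi,\ \frac br\cos\psi,\ \frac zr,\ 0\Big).
$$

We contract these with $\hat O$ and drop $C_i$, constant phases and terms odd in $z$:

| Component | Spin-independent | Spin-dependent |
|---|---|---|
| $J_\ell$ | $\cos\phi$ | $\sigma_nS$ |
| $J_{\ell b}$ | $S$ | $\sigma_n\cos\phi$ |
| $J_{\ell n}$ | $0$ | $-\sigma_b\cos\phi\,[\xi-4a(1-\xi^2)\cos\phi\;\chi/\sin\chi]$ |

Here $S=(b/r)\sin\Theta=(Tb/Y)\cos\phi\,(1-4a\chi\cot\chi)$.

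All integrals are averages over $|\phi|<\pi/2$ with weight $(2/\pi)\cos^2\phi$. Expanding $\chi=\pi/2+\arcsin(\xi\cos\phi)$ gives

$$
\langle\chi^2\rangle=\frac{\pi^2}4+4\sum_{j\ge1}\frac{(j+1)\,\xi^j}{j^2(j+2)}=H(\xi). \tag{A1}
$$

Differentiation gives $\langle\cos\phi\,\chi/\sin\chi\rangle=H'/2$ and $\langle\chi\cot\chi\rangle=-\xi H'/2$. Also $\langle\ln\cos\phi\rangle=\frac12-\ln2$.

The integrated vector current has the structures $F_{E2}$ and $\sigma_n\partial_bF_{M3}$. In $\partial^\nu J_{\ell\nu}$ only the transverse derivatives survive the integration, and the structures are $\nabla_b^2F_{E3}$ and $\sigma_n\partial_bF_{M2}$. Each $F_i$ vanishes at infinity and is normalized to $Y^{-2}$ at $a=0$.

Let $A=Y^{-2-\nu}[1+\nu(\frac12-\ln2)+4aH]$. With the factors $C_i$ omitted, the table gives

$$
\begin{aligned}
F_{E2}&=A,\\
\partial_YF_{E3,M3}&=-2A/Y-4a\xi H'/Y^3,\\
\partial_YF_{M2}&=2\partial_YA+2A/Y+4a(1+\xi)H'/Y^3 .
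\end{aligned}\tag{A2}
$$

Since $\partial_Y\xi=-(1+\xi)/Y$, we have

$$
2A/Y+4a(1+\xi)H'/Y^3=-(1-\nu/2)\,\partial_YA,\qquad \partial_Y(\tilde H/Y^2)=-2H'/Y^3.
$$

These relations integrate Eq. (A2) to Eq. (8).

The coefficients in Table I are defined, with $t=\tau^2/b^2$, by

$$
\frac1{(1+t)^2}\,H\Big(\frac{t-1}{t+1}\Big)=\sum_{k\ge0}(k+1)\,h_k\,(-t)^k, \tag{A3}
$$

and likewise for $\tilde H$ and $\tilde h_k$. The first ones are

$$
h_{0,1,2}=\frac{\pi^2}{12}+\Big\{-\frac12,\ \ \frac12-4\ln2,\ \ -\frac{11}6-\frac83\ln2\Big\},
$$

$$
\tilde h_{0,1,2}=\Big\{4\ln2-1,\ \ \frac{7-4\ln2}3,\ \ \frac{8\ln2-2}3\Big\}.
$$

The value $r_0^{E2}=5+\pi^2/3$ can be checked against a diagrammatic calculation. In the $\overline{\rm MS}$ scheme, the conformal family of $J_\mu$ has the amplitude [23]

$$
6u\bar u\big[1+a\big(\ln^2(\bar u/u)+2-\pi^2/3\big)\big].
$$

For the amplitude $6u\bar u$ our constant therefore becomes $3+2\pi^2/3$. Matching two transverse vector currents adds $-8$ [20], giving $-6\ln(x-1)-5+2\pi^2/3$. This is the threshold limit of the charge spectral function in Eq. (36) of Ref. [10], normalized to the tree term.

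## Appendix–B

In this appendix we derive Eq. (15), in Feynman gauge and with $m_c=1$. Twist two comes from the $\not l$ term of the charm propagator, and twist three from its mass term. Soft-gluon emission from that propagator starts at twist four for these currents.

We need only the spectral densities at $\zeta=x-1>0$. Counterterms and other contributions at $x=1$ are fixed by Eq. (16).

**Borel weights.** Let $p$ be the momentum of one current and $k$ that of the adjacent on-shell light quark. Put $l=p+k$, $D=1-l^2$ and

$$
X_w=(p+wk)^2=wl^2+(1-w)p^2.
$$

A term $1/(x-X_w)$ is a tree amplitude with squared mass $x$. Equal Borel parameters set the momentum fraction to $u=1/(2w)$, with Jacobian $1/w$. Twist three involves one derivative with respect to $k$, and hence one more factor $w$. For the amplitude $6u\bar u$, the weights relative to $w=1$ are

$$
W_2=\frac{2w-1}{w^3}\,\theta\big(w-\tfrac12\big),\qquad W_3=wW_2 .
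$$

**Vertex corrections.** Apart from terms proportional to the tree amplitude, each vertex diagram replaces $1/D$ by

$$
\frac{2a}D\Big[B(l^2)-(1-p^2)\int_0^1dw\,c(X_w)-\beta_n\int_0^1dw\,B'(X_w)\Big], \tag{B1}
$$

where $\beta_2=1$ and $\beta_3=l^2$. The three terms come from the bubble, the scalar triangle and the mass term in the numerator. The functions are

$$
B(X)=-\int_0^1d\alpha\,\ln[1-(1-\alpha)X],\qquad
c(X)=\int_0^1\frac{d\alpha\,(1-\alpha)}{\{\alpha[1-(1-\alpha)X]\}^{1+\epsilon}}.
$$

The spectral densities of $B$, $B'$ and $c$ are $1-1/x$, $1/x^2$ and $\kappa_3=(x+1)/(x\zeta)$.

Products of denominators are combined by

$$
\frac1D\int_0^1\frac{dw}{t-X_w}=\int_0^1\frac{dy}y\int_{1-y}^1\frac{dw}{[1+y(t-1)-X_w]^2}.
$$

In the second term of Eq. (B1) we write $1-p^2=D+(l^2-p^2)$. The factor $l^2-p^2$ makes the $w$ integrand a total derivative. In the third term we integrate by parts. One vertex then has the density

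$$
V_n=-\frac2x-2\Big(\kappa_3+\frac{\delta_{n2}}{x^2}\Big)\int_0^1W_n\,dw-\frac4\zeta\int_0^1\frac{1-W_n}{1-w}\,dw+2U_n, \tag{B2}
$$

$$
U_n=\int_0^1dw\Big[\frac{1-W_n}{(1-w)(x-w)}+\frac{W_n}{(x-w)^2}\Big].
$$

The two integrals in Eq. (B2) equal $(\frac12,\frac12)$ for $n=2$ and $(2\ln2-1,\,1)$ for $n=3$. Further,

$$
\begin{aligned}
U_2&=\frac{1+\ln(2-1/x)}\zeta-\frac{\zeta^2(x+3)}{x^4}\Lambda-\frac1{2x}+\frac1{2x^2}-\frac3{x^3},\\
U_3&=\frac{1+\ln(2-1/x)}\zeta-\frac{\zeta(x-2)}{x^3}\Lambda-\frac2{x^2}.
\end{aligned}
$$

**Self-energy.** The one-loop charm propagator has $w=1$ and the densities

$$
\Sigma_2=\frac{x^2-6x+1}{x^2\zeta},\qquad \Sigma_3=-2\kappa_3.
$$

**Corrections to the light lines.** These multiply the free charm propagator in position space and do not depend on $m_c$. By dimensional analysis they have the form $a(b_nL+{\rm const})$, where $T$ is now the distance between the currents.

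The mass term of the propagator is proportional to $\int d\lambda\,e^{-\lambda T^2-1/(4\lambda)}$, with $4\lambda=M^2$. The $\not l$ term has one more factor $\lambda$. Multiplication by $(T^2)^{-j}$ is a convolution in $\lambda$:

$$
e^{-1/M^2}\to\frac{\lambda^j}{\Gamma(j)}\int_1^\infty\frac{dx}{x^{5-n}}\Big(1-\frac1x\Big)^{j-1}e^{-x/M^2}.
$$

At $j=-1$, this turns the term $-m^2T^2/32$ of Eq. (12) into the mass corrections in $\Omega_n$. The derivative at $j=0$ shows that $L$ has the density $-\kappa_n$, where $\kappa_2=(x^2+1)/(x^2\zeta)$.

**Sum.** The total is

$$
\varphi_n'=2V_n+\Sigma_n-b_n\kappa_n. \tag{B3}
$$

The logarithms in Eq. (12) require the poles $-6/\zeta$ and $-8/\zeta$ at threshold. This fixes $b_2=-1$ and $b_3=4-8\ln2$, and Eq. (B3) becomes Eq. (15).

Three checks are available:

1. At large $x$, $\varphi_2'\to-6/x$ and $\varphi_3'\to-10/x$. The renormalization group requires these values: 6 comes from the two currents, and twist three has a further 3 from $m_c$ and 1 from $f_\perp$.
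2. For $n=2$, the vertex and self-energy terms agree with Eqs. (4.20) and (4.26) of Ref. [9].
3. The local quark condensate corresponds to $W_3=1$ and $b_3=-4$. Equation (B3) then gives $-6/x$, which reproduces the incomplete gamma function in the known condensate coefficient [24].
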